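\documentclass{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Loop spaces of open books and the variation of the monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Theriault decomposed the based loop space of an open book whose
monodromy is homotopic to the identity relative to the boundary, and gave a
rational version under a weaker condition. We determine exactly when their
decomposition holds. Under their hypotheses on the page, it holds if and only if
a single map, the homotopy variation of the monodromy, is null homotopic. This
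is true integrally and at any set of primes. For the integral statement we show
that there are no essential phantom maps from the loop space of a
simply-connected finite complex to a target of finite type, answering a question
of McGibbon. We also sharpen the rational dichotomy for open books and extend it
to monodromies of finite order that do not act nilpotently.
\end{abstract}

\maketitle

\section{Introduction}

An open book decomposition presents a closed manifold by means of a page and a
monodromy. The aim of this paper is to determine which monodromies produce the
same based loop space as the identity does.

Let $V$ be a compact connected smooth manifold with nonempty boundary, and let
$h$ be a diffeomorphism of $V$ fixing $\partial V$ pointwise. Write $V_h$ for
the mapping torus. The \emph{open book} with \emph{page} $V$ and
\emph{monodromy} $h$ is
\[
M=(\partial V\times D^2)\cup_{\rm id}V_h.
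\]
Fix a basepoint in $\partial V$. Let $j\colon V\to M$ be the inclusion of a page
and let $F$ be the homotopy fibre of $\partial V\to V$. Huang and Theriault
\cite[Theorem 1.1]{HT} proved that if $h\simeq{\rm id}$ relative to
$\partial V$ then
\begin{equation}\label{dec}
\Omega M\simeq\Omega V\times\Omega\Sigma^2F.
\end{equation}

To describe the exact condition for \eqref{dec}, consider the double
$DV=V\cup_{\partial V}V$ and the two maps
\[
p={\rm id}\cup{\rm id},\qquad q={\rm id}\cup h\colon DV\longrightarrow V.
\]
The homotopy fibre of $p$ is $\Sigma F$ by \cite[Lemma 3.1]{HT}. Define the
\emph{homotopy variation} of $h$ to be the composite
\[
\var(h)\colon\Sigma F\longrightarrow DV\stackrel{q}{\longrightarrow}V.
\]
Up to sign, its adjoint sends a path $\gamma$ from the basepoint to
$\partial V$ to the loop $h(\gamma)\cdot\gamma^{-1}$. It is thus a homotopy
theoretic counterpart of the classical variation
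$H_*(V,\partial V)\to H_*(V)$, for which see \cite{Ka}. Our first result needs
no hypothesis on the page.

\begin{theorem}\label{splitthm}
For any open book $M$ as above, the following are equivalent:
\begin{itemize}
\item[(1)] $\var(h)$ is null homotopic;
\item[(2)] $\Omega j\colon\Omega V\to\Omega M$ has a left homotopy inverse;
\item[(3)] $\Omega j$ extends to a homotopy equivalence
$\Omega V\times\Omega\Sigma^2F\to\Omega M$.
\end{itemize}
\end{theorem}

If $h\simeq{\rm id}$ relative to $\partial V$ then $q\simeq p$, so (1) holds.
Condition (1) is strictly weaker, and can hold when no nontrivial power of $h$
is homotopic to the identity relative to $\partial V$ (Example~\ref{bundleeg}).

Theorem~\ref{splitthm} leaves open the possibility of an equivalence
\eqref{dec} that has nothing to do with $j$. Our main theorem rules this out.
Call $V$ \emph{admissible} if $\partial V$ is connected,
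$\pi_1(\partial V)\to\pi_1(V)$ is onto, and either $\pi_1(V)$ is finite or both
$V$ and $\partial V$ are nilpotent. This covers every simply-connected page with
connected boundary, and every page allowed in \cite[Theorems 1.3 and 1.4]{HT}.
For an admissible page $j$ induces an isomorphism on $\pi_1$, and local or
rational statements will refer to universal covers.

\begin{theorem}\label{mainthm}
Let $M$ be an open book with admissible page. There is a homotopy equivalence
$\Omega M\simeq\Omega V\times\Omega\Sigma^2F$ if and only if $\var(h)$ is null
homotopic. The same is true after localization at any set of primes.
Rationally, each of these conditions is equivalent to each of the following:
\begin{itemize}
\item[(i)] $q_*=p_*$ on $\pi_i(DV)\otimes\Q$ for all $i\geq2$;
\item[(ii)] $\rank\pi_i(M)=\rank\pi_i(V)+\rank\pi_i(\Sigma^2F)$ for all
$i\geq2$.
\end{itemize}
\end{theorem}

Condition (i) is the hypothesis under which \cite[Theorem 1.3]{HT} proves the
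rational form of \eqref{dec}, so Theorem~\ref{mainthm} includes the converse of
that result. Some restriction on the page is needed (Example~\ref{surfaceeg}).

A counting argument shows that \eqref{dec} forces $\var(h)$ to be a
\emph{phantom map}, that is, to become null homotopic in every Postnikov section
of the target. As $F$ is usually an infinite complex, this does not finish the
proof. The remaining step is a general result in homotopy theory.

\begin{theorem}\label{phantomthm}
Let $X$ be a simply-connected finite complex. Let $Y$ be a nilpotent space of
finite type, or a localization of one at a set of primes. Then every phantom map
$\Omega X\to Y$ is null homotopic.
\end{theorem}

McGibbon \cite{Mc} asked whether the loop space of a finite complex can be the
domain of an essential phantom map into a target of finite type. By \cite{MR},
there is no such map precisely when $\Sigma\Omega X$ admits a rational
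equivalence to a wedge of spheres. Iriye \cite{Ir} settled the question when $X$
has finite dimensional rational homotopy, and for general $X$ after localization
at one prime. We use his local theorem at finitely many primes. The new
ingredient is a construction that treats all the other primes at once.

We next consider rational homotopy groups. A space with finite dimensional
rational cohomology is \emph{rationally elliptic} if
$\bigoplus_{i\geq2}\pi_i\otimes\Q$ is finite dimensional, and \emph{rationally
hyperbolic} otherwise. The dichotomy of \cite[Theorem 1.4]{HT} assumes either
condition (i), or condition (i) for a power of $h$ together with a nilpotent
action of $h$ on $\pi_*(V)$. It concludes that $M$ is rationally elliptic
exactly when $V$ is and $F$ is rationally a sphere. We show that the condition
on $F$ is redundant, that one direction holds for every monodromy, and that the
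second hypothesis is a special case of the first.

\begin{theorem}\label{dichthm}
Let $M$ be an open book with admissible page $V$ and arbitrary monodromy $h$.
\begin{itemize}
\item[(1)] If $V$ is rationally elliptic then $\Sigma F$ is rationally a sphere
and $M$ is rationally elliptic.
\item[(2)] Suppose that $\Sigma F\simeq_\Q S^k$, and let
$\nu\in\pi_k(V)\otimes\Q$ be the class of $\var(h)$. In degrees at least $2$
there is an exact sequence
\[
0\longrightarrow{\rm span}\{\nu,[\nu,\nu]\}\longrightarrow\pi_*(V)\otimes\Q
\stackrel{j_*}{\longrightarrow}\pi_*(M)\otimes\Q\longrightarrow C
\longrightarrow0.
\]
If $\nu=0$ then $C\cong\pi_*(S^{k+1})\otimes\Q$. If $\nu\neq0$ then $C$ has one
basis element in degree $2k+1$, and has a second, in degree $2k$, precisely when
$k$ is even and $[\nu,\nu]=0$.
\item[(3)] If $\var(h)$ is rationally null homotopic, then $M$ is rationally
elliptic if and only if $V$ is. The hypothesis holds whenever $\var(h^m)$ is
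rationally null homotopic for some $m\geq1$ and $h$ acts unipotently on
$\pi_i(V)\otimes\Q$ for all $i\geq2$.
\end{itemize}
\end{theorem}

The first assertion in (1) is a rational form of Spivak's theorem \cite{Sp};
compare \cite{FHT1}. Part (2) refines, for open books, the analysis by Grove and
Halperin \cite{GH} of double mapping cylinders with spherical fibres, and its
proof follows their method. The converse of (1) is false in general, even for
monodromies acting trivially on $\pi_*(V)$ (Example~\ref{sphereeg}).

It is shown in \cite[Example 6.5]{HT} that the dichotomy can fail for a
monodromy of finite order that does not act nilpotently. Both the dichotomy and
the decomposition are restored once the page is replaced by its invariant part.

\begin{theorem}\label{finitethm}
Let $V$ be simply-connected with connected boundary, and suppose that
$h^m\simeq{\rm id}$ relative to $\partial V$. Let $R\subseteq\Q$ be a subring
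containing $1/m$. There is a simply-connected $R$-local space $\overline V$ and
a map $V\to\overline V$ inducing an isomorphism
$H_*(V;R)/{\rm im}(h_*-1)\cong H_*(\overline V;R)$, such that $R$-locally
\[
\Omega M\simeq\Omega\overline V\times\Omega\Sigma^2\overline F,
\]
where $\overline F$ is the homotopy fibre of $\partial V\to\overline V$.
Moreover, $M$ is rationally elliptic if and only if $\overline V$ is.
\end{theorem}

Theorem~\ref{splitthm} is proved in Section~\ref{sec:split} and
Theorem~\ref{phantomthm} in Section~\ref{sec:phantom}. These are combined in
Section~\ref{sec:main} to prove Theorem~\ref{mainthm}. Sections~\ref{sec:dich}
and~\ref{sec:finite} contain the proofs of Theorems~\ref{dichthm}
and~\ref{finitethm}, and Section~\ref{sec:examples} tests the hypotheses on
examples. Appendix~\ref{app} records the forms of the cube theorems and the
Blakers--Massey theorem that we use.

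\section{An integral loop space decomposition of open books with trivial
variation}\label{sec:split}

Spaces are pointed and have the homotopy type of $CW$-complexes. We write
$Z^{(k)}$ for the $k$-th Postnikov section of $Z$. Standard facts on
localization are taken from \cite{HMR}.

A \emph{reflexive pair} consists of maps $p,q\colon X\to V$ between
path-connected spaces and a map $s\colon V\to X$ with
$p\circ s\simeq{\rm id}\simeq q\circ s$. Let $M$ be the homotopy pushout of $p$
and $q$. Precomposing with $s$ shows that the two canonical maps $V\to M$ are
homotopic, and we denote both by $j$. Let $f\colon P\to X$ be the homotopy fibre
of $p$ and put
\[
v=q\circ f\colon P\longrightarrow V.
\]
The twisted double description of an open book (see \cite[Sections 1 and
4]{HT}) says that it is the homotopy pushout of $p,q\colon DV\to V$. These maps
form a reflexive pair, with $s$ the inclusion of the first copy of $V$. In this
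case $P\simeq\Sigma F$ and $v=\var(h)$.

\begin{lemma}\label{basiclemma}
For any reflexive pair the following hold.
\begin{itemize}
\item[(1)] $P$ is path-connected and $f_*$ identifies $\pi_i(P)$ with the kernel
of $p_*$.
\item[(2)] $v_*=0$ on $\pi_i(P)$ if and only if $q_*=p_*$ on $\pi_i(X)$.
\item[(3)] $j\circ v$ is null homotopic.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) holds because $p$ has a right homotopy inverse. Every element of
$\pi_i(X)$ therefore has the form $f_*(a)\cdot s_*(b)$. Its images under $p_*$
and $q_*$ are $b$ and $v_*(a)\cdot b$, which gives (2). Finally,
$j\circ q\circ f\simeq j\circ p\circ f\simeq\ast$.
\end{proof}

The next proof is the cube argument of \cite[Section 4]{HT}.
Lemma~\ref{basiclemma} replaces the dimension count used there, and this removes
the need for rationalization, nilpotence and finite type.

\begin{proposition}\label{splitprop}
If $v$ is null homotopic then $\Omega j$ extends to a homotopy equivalence
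$\Omega V\times\Omega\Sigma P\to\Omega M$.
\end{proposition}

\begin{proof}
Null homotopies of $p\circ f$ and $q\circ f$ give a diagram
\[
\begin{CD}
\ast @<<< P @>>> \ast\\
@VVV @VVfV @VVV\\
V @<p<< X @>q>> V,
\end{CD}
\]
in which we take the left square to be the defining homotopy pullback. The right
square gives a lift of $f$ to the homotopy fibre $P'$ of $q$. By
Lemma~\ref{basiclemma}, $P$ and $P'$ are path-connected and their homotopy
groups inject onto the same subgroup $\ker p_*=\ker q_*$ of $\pi_*(X)$. So the
lift is a homotopy equivalence, and the right square is also a homotopy
pullback.

Let $g\colon\Sigma P\to M$ be the induced map of homotopy pushouts. By
Theorem~\ref{cube1}, the homotopy pullback $V\times_M\Sigma P$ is contractible.
There is a homotopy fibration
\[
\Omega V\times\Omega\Sigma P\stackrel{\theta}{\longrightarrow}\Omega M
\longrightarrow V\times_M\Sigma P,\qquad
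\theta(a,b)=\Omega j(a)\cdot\Omega g(b)^{-1},
\]
so $\theta$ is the required equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{splitthm}]
Proposition~\ref{splitprop} shows that (1) implies (3), and clearly (3) implies
(2). By Lemma~\ref{basiclemma}(3), the adjoint $F\to\Omega V$ of $\var(h)$
becomes null homotopic on composing with $\Omega j$. Hence (2) implies (1).
\end{proof}

\section{Phantom maps out of the loop space of a finite complex}
\label{sec:phantom}

Throughout this section $X$ is a simply-connected finite complex and
$P=\Sigma\Omega X$. We regard $P$ as the homotopy fibre of the folding map
$\nabla\colon X\vee X\to X$. The idea is to approximate this fibration
rationally by one with a finite fibre. The approximation is then described by
maps out of finite complexes, so it involves only finitely many denominators.

\begin{lemma}\label{finitelemma}
For each $n\geq2$ there are a simply-connected finite complex $T$ and an integer
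$N\geq1$ such that the canonical map $P\to P_\Q^{(n)}$ factors up to homotopy
through $T_{\Z[1/N]}$.
\end{lemma}

\begin{proof}
We first work rationally, using Sullivan models as in \cite{FHT2}. Choose a
finite dimensional commutative model $A$ for $X$ with $A^0=\Q$ and $A^1=0$. Then
$A'=A\times_\Q A$ is a model for $X\vee X$, and the diagonal $A\to A'$ is a model
for $\nabla$. Let $\epsilon\colon A'\to A$ be the first projection. Take a
minimal relative Sullivan model
\[
\rho\colon(A\otimes\Lambda U,d)\stackrel{\simeq}{\longrightarrow}A'
\]
of the diagonal. The quotient $(\Lambda U,\bar d)$ is the minimal model of $P$,
so $U$ is of finite type and lies in degrees at least $2$.

Replacing each generator $u$ by $u-\epsilon\rho(u)$, we may assume that
$\epsilon\rho(U)=0$. Then $A\otimes\Lambda^{\geq1}U$ is the kernel of
$\epsilon\rho$, so it and its powers $A\otimes\Lambda^{\geq r}U$ are differential
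ideals. Put $U'=U^{\leq n}$. Minimality and $A^1=0$ imply that
$A\otimes\Lambda U'$ is closed under $d$. Choose $r$ so that $A'$ vanishes in
degrees at least $2r$. Then $\rho(\Lambda^{\geq r}U)=0$, and the restriction of
$\rho$ factors through maps of differential graded $A$-algebras
\begin{equation}\label{truncate}
A\otimes\Lambda U'\longrightarrow
C=A\otimes(\Lambda U'/\Lambda^{\geq r}U')\longrightarrow A'.
\end{equation}
The $A$-module $C$ is semifree, as one sees by ordering monomials first by
decreasing word length and then by increasing degree.

Realize $A\to C$ by a map $E\to X_\Q$. Its homotopy fibre has the finite
dimensional model $\Lambda U'/\Lambda^{\geq r}U'$, so it is $T_\Q$ for a
simply-connected finite complex $T$. The second map in \eqref{truncate} gives a
map $(X\vee X)_\Q\to E$ over $X_\Q$. On homotopy fibres, \eqref{truncate} gives
maps
\begin{equation}\label{fibres}
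P_\Q\longrightarrow T_\Q\longrightarrow P_\Q^{(n)}.
\end{equation}
Their composite is modelled by the inclusion $\Lambda U'\to\Lambda U$, so it is
the canonical map.

It remains to control denominators. Let $\mathcal B$ be the classifying space of
the identity component of the monoid of self-equivalences of $T$, and let
$T\to\mathcal E\to\mathcal B$ be the universal fibration. All three spaces are
simply-connected. As $T$ is finite, rationalization commutes with forming the
identity component of ${\rm Map}(T,T)$ \cite[Chapter II, Theorem 3.11]{HMR}.
Hence $\mathcal E_\Q\to\mathcal B_\Q$ is universal for fibrations with fibre
$T_\Q$ over simply-connected bases. Classifying $E\to X_\Q$, we obtain a square
\[
\begin{CD}
X\vee X @>>> \mathcal E_\Q\\
@V\nabla VV @VVV\\
X @>>> \mathcal B_\Q
\end{CD}
\]
with a specified commuting homotopy, which induces on fibres the map
$P\to T_\Q$ from \eqref{fibres}. The right column is the homotopy direct limit
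of the maps $\mathcal E_{\Z[1/N]}\to\mathcal B_{\Z[1/N]}$, for $N=1!,2!,\ldots$.
Since $X$ and $X\vee X$ are finite, the two horizontal maps and the homotopy all
factor through one stage of this limit. Taking fibres at that stage gives a lift
$P\to T_{\Z[1/N]}$ of $P\to T_\Q$.
\end{proof}

For a set of primes $\mathcal P$, say that $\mathcal P$ is \emph{$n$-good} if,
for $2\leq m\leq n$, the group $H^m(P;\Q)$ is spanned by the pullbacks of the
fundamental class along maps $P\to S^m_{\mathcal P}$. A subset of an $n$-good set
is $n$-good.

\begin{lemma}\label{goodlemma}
For each $n$, the set of all primes is a finite union of $n$-good sets.
\end{lemma}

\begin{proof}
Let $x\in H^m(P;\Q)$. Since $P_\Q$ is a wedge of rational spheres, $x$ is
represented by a map $P\to S^m_\Q$. The homotopy groups of $S^m_\Q$ vanish above
degree $2m-1$, so by Lemma~\ref{finitelemma} this map factors through some
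$T_{\Z[1/N]}$. As $T$ is finite, $T\to S^m_\Q$ lifts to $S^m_{\Z[1/N']}$ for some
multiple $N'$ of $N$. Thus $x$ is represented by a map $P\to S^m_{\Z[1/N']}$.
Applying this to a basis of $H^{\leq n}(P;\Q)$ gives an $n$-good set that omits
only finitely many primes.

For a single prime $\ell$, Iriye \cite{Ir} proved that there is a rational
equivalence from $\Omega X_{(\ell)}$ to an $\ell$-local product of spheres and
loop spaces of spheres. The suspension of such a product is a wedge of
$\ell$-local spheres. Hence $\{\ell\}$ is $n$-good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{phantomthm}]
The set of homotopy classes of phantom maps $\Omega X\to Y$ is
$\lim^1\Gamma_n$, where $\Gamma_n=[P,Y^{(n)}]$ \cite[Chapter IX]{BK}. It is
trivial if the tower satisfies the Mittag-Leffler condition. So we fix $n$ and
show that the decreasing sequence of subgroups
\[
I_l={\rm im}(\Gamma_l\to\Gamma_n),\qquad l\geq n,
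\]
is eventually constant. Each $\Gamma_l$ is a localization of a finitely
generated nilpotent group, and $(\Gamma_l)_{\mathcal P}=[P,Y^{(l)}_{\mathcal P}]$.
Localization of nilpotent groups is exact, and an inclusion of nilpotent groups
is an equality if it is so at every prime. By Lemma~\ref{goodlemma}, it is
therefore enough to show that $(I_l)_{\mathcal P}$ is eventually constant when
$\mathcal P$ is an $n$-good set of primes at which $Y$ has been localized.

Let $I$ be the image of $[P,Y_{\mathcal P}]\to(\Gamma_n)_{\mathcal P}$. Filter
$(\Gamma_n)_{\mathcal P}$ by the kernels of its maps to the groups
$(\Gamma_{m-1})_{\mathcal P}$, $m\leq n$. The $m$-th filtration quotient embeds
in a quotient of the finitely generated $\Z_{\mathcal P}$-module
$H^m(P;\pi_m(Y_{\mathcal P}))$. A composite
\[
P\stackrel{\phi}{\longrightarrow}S^m_{\mathcal P}
\stackrel{\alpha}{\longrightarrow}Y_{\mathcal P}
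\]
lies in the $m$-th filtration and represents $\phi^*[S^m]\otimes\alpha$. Since
$\mathcal P$ is $n$-good, these classes generate a submodule of full rank, hence
of finite index. It follows that $I$ has finite index in
$(\Gamma_n)_{\mathcal P}$. Every $(I_l)_{\mathcal P}$ contains $I$, so the
sequence is eventually constant.
\end{proof}

\section{The proof of Theorem~\ref{mainthm}}\label{sec:main}

Return to a reflexive pair, and let $G$ be the homotopy fibre of
$j\colon V\to M$. If $X$ and $V$ are simply-connected then so are $P$ and $M$. In
that case $H_*(M,V)\cong H_*(V,X)$ vanishes in degrees at most $2$, so $G$ is
simply-connected too. Proposition~\ref{splitprop} has the following version in a
range of dimensions.

\begin{lemma}\label{rangelemma}
Let $X$ and $V$ be simply-connected and let $k\geq2$. If the composite
$P\stackrel{v}{\to}V\to V^{(k-1)}$ is null homotopic, then
$G^{(k)}\simeq(\Omega\Sigma P)^{(k)}$.
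\end{lemma}

\begin{proof}
Let $W\to V$ be the $(k-1)$-connected cover, that is, the homotopy fibre of
$V\to V^{(k-1)}$. Let $Y$ and $Y'$ be its homotopy pullbacks along $p$ and $q$.
The homotopy groups of $Y$ and $Y'$ inject into those of $X$. In degrees at least
$k$ both images are everything. In lower degrees they are $\ker p_*$ and
$\ker q_*$, which agree by Lemma~\ref{basiclemma}.

In particular $P\to Y$ induces an equivalence $P^{(k-1)}\simeq Y^{(k-1)}$. The
hypothesis therefore implies that $Y\to X\stackrel{q}{\to}V\to V^{(k-1)}$ is null
homotopic. So $Y\to X$ lifts to $Y'$, and the lift is a homotopy equivalence by
the previous paragraph. We obtain a diagram
\[
\begin{CD}
W @<p'<< Y @>q'>> W\\
@VVV @VVV @VVV\\
V @<p<< X @>q>> V
\end{CD}
\]
in which both squares are homotopy pullbacks. Let $M'$ be the homotopy pushout
of the top row, and $j'\colon W\to M'$ the map from the right hand copy of $W$.
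By Theorem~\ref{cube1}, the homotopy fibre of $j'$ is $G$.

The homotopy cofibre $D$ of $j'$ is also that of $p'$. There is a relative Serre
spectral sequence
\[
H_a(W;\widetilde H_b(\Sigma P))\Longrightarrow\widetilde H_{a+b}(D).
\]
Here $\Sigma P$ is $2$-connected and $W$ is $(k-1)$-connected, so the columns
with $a>0$ vanish in total degrees below $k+3$. Hence $D$ is $2$-connected and
$\Sigma P\to D$ is $(k+2)$-connected. Now $j'$ is $2$-connected and $W\to\ast$ is
$k$-connected, so Theorem~\ref{BM} shows that $G\to\Omega D$ is
$(k+1)$-connected. The same is true of $\Omega\Sigma P\to\Omega D$, and the lemma
follows.
\end{proof}

The next result says that an abstract product decomposition forces a genuine
splitting. It is analogous to Miyata's theorem \cite{Mi} on short exact sequences
of finitely generated modules.

\begin{proposition}\label{countprop}
Consider a reflexive pair of simply-connected finite complexes for which $P$ is a
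suspension, and localize it at a set of primes. If
$\Omega M\simeq\Omega V\times\Omega\Sigma P$, then $v$ is null homotopic.
\end{proposition}

\begin{proof}
Write $X_0$ and $P_0$ for the spaces before localization. We show by induction on
$k$ that $P\to V\to V^{(k)}$ is null homotopic. This is trivial for $k=1$.
Suppose that $k\geq2$ and that it holds for $k-1$. Lemma~\ref{rangelemma} and the
hypothesis give
\begin{equation}\label{types}
G^{(k)}\simeq(\Omega\Sigma P)^{(k)},\qquad
(\Omega M)^{(k)}\simeq(\Omega V)^{(k)}\times G^{(k)}.
\end{equation}
Let $L$ be a connected finite complex of dimension at most $k-1$. We claim that
the homomorphism
\[
J=(\Omega j)_*\colon[L,\Omega V]\longrightarrow[L,\Omega M]
\]
is injective.

For $i\leq k$, \eqref{types} gives
$\rank\pi_i(M)=\rank\pi_i(V)+\rank\pi_{i-1}(G)$. The exact sequence
$\pi_i(V)\to\pi_i(M)\to\pi_{i-1}(G)$ then shows that $j_*$ is injective on
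$\pi_i\otimes\Q$. As $\Sigma L$ is rationally a wedge of spheres of dimension at
most $k$, it follows that $J$ is rationally injective.

For a nilpotent space $Z$, let $t(Z)$ be the kernel of the map of pointed sets
$[L,Z]\to[L,Z_\Q]$. This set depends only on the homotopy type of $Z^{(k)}$, and
$t$ preserves products. When $Z$ is $\Omega V$, $\Omega M$ or $\Omega\Sigma P$,
the set $t(Z)$ is the torsion subgroup of a localization of a finitely generated
nilpotent group, so it is finite. By \eqref{types}, $t(G)$ is finite and
\begin{equation}\label{count}
|t(\Omega M)|=|t(\Omega V)|\cdot|t(G)|.
\end{equation}
The rational injectivity of $J$ gives $J^{-1}(t(\Omega M))=t(\Omega V)$, and in
particular $\ker J\subseteq t(\Omega V)$. The connecting map $\Omega M\to G$ sends
$t(\Omega M)$ to $t(G)$. By exactness, two elements of $t(\Omega M)$ with the same
image differ by an element of ${\rm im}\,J\cap t(\Omega M)=J(t(\Omega V))$.
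Therefore
\[
|t(\Omega M)|\leq\frac{|t(\Omega V)|}{|\ker J|}\cdot|t(G)|.
\]
Comparison with \eqref{count} proves the claim.

Give $\Omega P_0$ a $CW$-structure with finite skeleta and take $L$ to be its
$(k-1)$-skeleton. By Lemma~\ref{basiclemma}(3), the restriction of $\Omega v$ to
$L$ lies in $\ker J$, so it is null homotopic. Since $\Omega(V^{(k)})$ has no
homotopy above degree $k-1$, the map $\Omega P_0\to\Omega(V^{(k)})$ is null
homotopic. As $P_0$ is a suspension, it is a retract of $\Sigma\Omega P_0$. Hence
$P_0\to V^{(k)}$ is null homotopic, and so is its localization. This completes
the induction.

We have shown that $\Omega P_0\to\Omega V$ is a phantom map. The fibration
$P_0\to X_0\to V_0$ has a section, so $\Omega P_0$ is a retract of $\Omega X_0$.
Theorem~\ref{phantomthm} now shows that $\Omega P_0\to\Omega V$ is null
homotopic. Using the retraction of $P_0$ off $\Sigma\Omega P_0$ once more, we
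conclude that $v$ is null homotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
As $V$ is admissible, $F$ is path-connected and $\Sigma F$ is simply-connected.
So $p$ induces an isomorphism on $\pi_1$, as do $s$, $q$ and, by van Kampen's
theorem, $j$. The universal covers form a reflexive pair
$\widetilde{DV}\rightrightarrows\widetilde V$ with fibre $\Sigma F$ and homotopy
pushout $\widetilde M$. Its map $v$ is the lift of $\var(h)$, and is null
homotopic exactly when $\var(h)$ is.

The spaces $\widetilde{DV}$ and $\widetilde V$ have the homotopy type of finite
complexes. This is clear if $\pi_1(V)$ is finite. Otherwise $V$ and $DV$ are
nilpotent finite complexes \cite[Lemma 4.2]{HT}, so their homotopy groups are
finitely generated. Their universal covers are then finite dimensional
simply-connected complexes with finitely generated homology.

An equivalence \eqref{dec} restricts on path components to an equivalence
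$\Omega\widetilde M\simeq\Omega\widetilde V\times\Omega\Sigma^2F$. Localization
preserves homotopy fibrations and homotopy pushouts of simply-connected spaces.
So the integral and local assertions follow from Propositions~\ref{splitprop}
and~\ref{countprop}.

Rationally $\Sigma F$ is a wedge of spheres, so $\var(h)$ is null homotopic if and
only if it is zero on homotopy groups. By Lemma~\ref{basiclemma}(2) this is
condition (i). A connected rational loop space is a product of
Eilenberg--MacLane spaces, so the rational form of \eqref{dec} is equivalent to
condition (ii).
\end{proof}

\section{The rational dichotomy for arbitrary monodromy}\label{sec:dich}

In this section homology and cohomology have rational coefficients.

\begin{lemma}\label{spherelemma}
Let $B\to U$ be a map with path-connected homotopy fibre $F$, and let $DU$ be the
homotopy pushout $U\cup_BU$. Suppose that $U$ and $DU$ are nilpotent with finite
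dimensional cohomology, and that $H^*(U,B)$ is isomorphic as an $H^*(U)$-module to
$H_{d-*}(U)$ for some $d$. If $U$ is rationally elliptic then $\Sigma F$ is
rationally a sphere.
\end{lemma}

\begin{proof}
By Halperin's theorem \cite{Ha}, a minimal Sullivan algebra with finitely many
generators and finite dimensional cohomology satisfies Poincar\'e duality. Thus
$H_{d-*}(U)$ is a free $H^*(U)$-module of rank one. Consequently
$H^*(DU)\cong H^*(U)\oplus H^*(U,B)$ is a free module of rank two via the folding
map.

In the homotopy fibration $\Sigma F\to DU\to U$ the base and total space are
nilpotent, so $\pi_1(U)$ acts nilpotently on $H_*(\Sigma F)$
\cite[Chapter II]{BK}. This is the condition under which the Eilenberg--Moore
spectral sequence converges \cite{Dw}. By freeness it collapses, and
$H^*(\Sigma F)\cong H^*(DU)\otimes_{H^*(U)}\Q$ is two dimensional. As $\Sigma F$ is
simply-connected, it is rationally a sphere.
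\end{proof}

\begin{lemma}\label{Glemma}
Consider a reflexive pair of simply-connected spaces of finite type with
$P\simeq_\Q S^k$. Then either $G\simeq_\Q S^k\times K(\Q,2k)$, or $k$ is even and
$G\simeq_\Q K(\Q,k)$.
\end{lemma}

\begin{proof}
Take homotopy fibres over $M$. By Theorem~\ref{cube2} we obtain a reflexive pair
$\bar p,\bar q\colon E\to G$, with section $\bar s$, whose homotopy pushout is
contractible. The homotopy fibre of $\bar p$ is $P$. Regard $H^*(G)$ as a subring
of $H^*(E)$ via $\bar p^*$. By the Gysin sequence,
$H^*(E)=H^*(G)\oplus\ker\bar s^*$, and $\ker\bar s^*$ is a free $H^*(G)$-module on
a class $u$ of degree $k$. Define $\delta$ by
\[
\bar q^*(a)=a+\delta(a)u.
\]
The Mayer--Vietoris sequence of the contractible pushout shows that
$\delta\colon\widetilde H^{i}(G)\to H^{i-k}(G)$ is an isomorphism for all $i$.
Hence $H^i(G)$ is one dimensional if $i\geq0$ is a multiple of $k$, and is zero
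otherwise. Choose $x$ and $y$ with $\delta(x)=1$ and $\delta(y)=x$.

Suppose that $k$ is even. Then $u^2=(\lambda-1)xu$ for some $\lambda\in\Q$.
Expanding $(x+u)^i$ gives
\[
\delta(x^i)=(1+\lambda+\cdots+\lambda^{i-1})x^{i-1}.
\]
If $\lambda\neq-1$ then no power of $x$ vanishes, so $H^*(G)=\Q[x]$ and
$G\simeq_\Q K(\Q,k)$. If $\lambda=-1$ then $x^2=0$, and hence $xu^2=0$.

The relations $x^2=0$ and $xu^2=0$ also hold when $k$ is odd. Whenever they hold,
expanding $(y+xu)^i$ and $(x+u)(y+xu)^i$ gives
\[
\delta(y^i)=ixy^{i-1},\qquad\delta(xy^i)=y^i.
\]
By induction all $y^i$ and $xy^i$ are nonzero. Since $x^2=0$, the classes $x$ and
$y$ determine a map $G\to S^k_\Q\times K(\Q,2k)$, and it is an isomorphism in
cohomology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichthm}]
We begin with (2), and pass to rationalized universal covers. If $\nu=0$, apply
Proposition~\ref{splitprop}. Suppose that $\nu\neq0$. By
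Lemma~\ref{basiclemma}(3), $\nu$ lies in the image of
$\pi_k(G)\to\pi_k(\widetilde V)$.

The mapping theorem \cite[Theorem 28.6]{FHT2} states that if a map $Z\to Z'$ of
simply-connected spaces is injective on rational homotopy groups, then the
rational Lusternik--Schnirelmann category of $Z$ is at most that of $Z'$. The
category of $K(\Q,2i)$ is infinite and that of $\widetilde V$ is finite. So every
map $K(\Q,2i)\to\widetilde V$ is zero on homotopy groups. By
Lemma~\ref{Glemma}, it follows that $G\simeq S^k\times K(\Q,2k)$ and that
$\pi_{2k}(G)$ maps trivially to $\pi_{2k}(\widetilde V)$. The other homotopy groups
of $G$ are spanned by a class of degree $k$ mapping to $\nu$ and, for $k$ even,
its Whitehead square. Part (2) is now read off from the long exact sequence of
$G\to\widetilde V\to\widetilde M$.

For (1), if $\pi_1(V)$ is finite we may replace $V$ by $\widetilde V$ without
changing $F$. So we may assume that $V$ and $DV$ are nilpotent. A connected double
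cover of a nilpotent space is a rational equivalence. Looking at top dimensional
homology, we see that the closed manifold $DV$ is orientable, and hence so is $V$.
Lefschetz duality and Lemma~\ref{spherelemma} show that $\Sigma F$ is rationally a
sphere. Then $M$ is rationally elliptic by (2).

For (3), if $\var(h)$ is rationally null homotopic then $j_*$ is injective on
rational homotopy groups. So $V$ is rationally elliptic if $M$ is, and the
converse is (1).

Finally, suppose that $\var(h^m)$ is rationally null homotopic and that $h$ acts
unipotently. Put $e={\rm id}\cup h\colon DV\to DV$, so that $q=p\circ e$ and
$e^m={\rm id}\cup h^m$. A self-equivalence of a simply-connected space of finite
type is unipotent on rational homotopy if and only if it is unipotent on rational
homology, by induction up the Postnikov tower. The based lift of $h$ to
$\widetilde V$ is therefore unipotent on homology, and it is the identity on the
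connected boundary of $\widetilde V$. By the Mayer--Vietoris sequence, the lift of
$e$ is unipotent on $H_*(\widetilde{DV})$. Hence $e_*$ is unipotent on
$\pi_i(DV)\otimes\Q$ for $i\geq2$. On these groups Lemma~\ref{basiclemma}(2) gives
\[
0=p_*(e_*^m-1)=p_*(e_*-1)(1+e_*+\cdots+e_*^{m-1}).
\]
The last factor has $m$ as its only eigenvalue, so it is invertible. Thus
$q_*=p_*$, and $\var(h)$ is rationally null homotopic.
\end{proof}

\section{Open books with monodromy of finite order}\label{sec:finite}

The space $\overline V$ is an orbit space for an action of $\Z/m$ on the
localization $V_R$. The action is obtained by a relative form of Cooke's
obstruction argument \cite{Co}.

\begin{proof}[Proof of Theorem~\ref{finitethm}]
Write $B=\partial V$ and arrange that $B\to V_R$ is a cofibration. Let
$\mathcal H$ be the monoid of self-equivalences of $V_R$ that fix $B$. Its
classifying space classifies fibrations with fibre $V_R$ that contain a
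trivialized subfibration with fibre $B$.

Up to homotopy, $\mathcal H$ is a union of components of the space of maps
$V\to V_R$ with prescribed restriction to $B$. Induction over the cells of $(V,B)$
shows that $\pi_i(\mathcal H)$ is an $R$-module for $i\geq1$. The class of $h$
defines a homomorphism $\Z/m\to\pi_0(\mathcal H)$. The obstructions to realizing it
by a map $K(\Z/m,1)\to B\mathcal H$ lie in the groups
$H^{i+2}(\Z/m;\pi_i(\mathcal H))$ for $i\geq1$, which vanish as $1/m\in R$.

We obtain a fibration $V_R\to E\to K(\Z/m,1)$ containing $B\times K(\Z/m,1)$. Its
pullback to the generating circle is the fibrewise localization of $V_h$,
compatibly with $B\times S^1$. The homotopy pushout of
\[
E\longleftarrow B\times K(\Z/m,1)\longrightarrow B
\]
is simply-connected by van Kampen's theorem. Let $\overline V$ be its localization
at $R$. As $K(\Z/m,1)$ is $R$-acyclic, the Serre spectral sequence gives
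\[
H_*(\overline V;R)\cong H_*(E;R)\cong H_*(V;R)/{\rm im}(h_*-1).
\]

The composite $V_h\to E\to\overline V$ and the projection to the circle give a map
$V_h\to\overline V\times S^1$ over $S^1$ and under $B\times S^1$. Since $h_*^m=1$
and $1/m\in R$, the invariants of $h_*$ map isomorphically to its coinvariants.
The Wang sequences therefore show that this map is an $R$-homology isomorphism.
Gluing in $B\times D^2$, we get an $R$-homology isomorphism of simply-connected
spaces
\[
M\longrightarrow\overline M=(B\times D^2)\cup_{B\times S^1}(\overline V\times S^1).
\]
The space $\overline M$ is the homotopy pushout of two copies of the folding map
$\overline V\cup_B\overline V\to\overline V$, whose homotopy fibre is
$\Sigma\overline F$. Proposition~\ref{splitprop} gives
$\Omega\overline M\simeq\Omega\overline V\times\Omega\Sigma^2\overline F$, which
proves the decomposition.

In particular, $\overline V$ is rationally elliptic if $M$ is. For the converse,
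use rational coefficients. The ring $H^*(\overline V)$ is the ring of
$h$-invariants in $H^*(V)$. By the five lemma, $H^*(\overline V,B)$ is the module
of $h$-invariants in $H^*(V,B)$. As $h$ fixes $B$ it preserves the orientation, so
Lefschetz duality is equivariant. It restricts to an isomorphism of
$H^*(\overline V)$-modules $H^*(\overline V,B)\cong H_{\dim V-*}(\overline V)$. If
$\overline V$ is rationally elliptic, then $\Sigma\overline F$ is rationally a
sphere by Lemma~\ref{spherelemma}, and so $M$ is rationally elliptic.
\end{proof}

\section{Examples and the necessity of the hypotheses}\label{sec:examples}

Let $N$ be a closed simply-connected manifold with basepoint $x_0$, and let
$k\geq2$. Take a smooth family $g\colon D^k\to{\rm Diff}(N)$ that is the identity
near $\partial D^k$, and put
\[
V=N\times D^k,\qquad h(x,t)=(g(t)x,t).
\]
Then $F\simeq S^{k-1}$, and $M$ is the $N$-bundle over $S^{k+1}$ with clutching
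function $g$. Up to sign, $\var(h)\in\pi_k(N)$ is represented by
$t\mapsto g(t)x_0$.

\begin{example}\label{bundleeg}
Take $N=\mathbb CP^2$ and $k=3$, and let $g$ generate $\pi_3(SU(2))$, where $SU(2)$
acts fixing $x_0$. Then $\var(h)$ is null homotopic. The open book with monodromy
$h^m$ is the projectivization of a rank three bundle over $S^4$ with $c_2=\pm m$.
For $m\neq0$ a generator of its second cohomology group has nonzero cube, so it is
not rationally equivalent to $\mathbb CP^2\times S^4$. Thus $h^m$ is not homotopic
to the identity relative to $\partial V$, even rationally.
\end{example}

\begin{example}\label{sphereeg}
Take $N=S^3$, acting on itself by translations. If $k=4$ and $g$ represents $\eta$,
then $M=SU(3)$ and $\var(h)=\eta$. So \eqref{dec} holds at a set of primes exactly
when that set omits $2$.

If $k=3$ and $g$ has degree one, then $M=S^7$. Here $h$ is homotopic to the
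identity, although not relative to $\partial V$, and $\var(h)$ has degree $\pm1$.
The boundary connected sum of two copies of $(V,h)$ gives an open book structure on
$S^7$ with rationally hyperbolic page, homotopy equivalent to $S^3\vee S^3$. Its
monodromy acts trivially on the homotopy groups of the page. The same page with the
identity as monodromy gives a rationally hyperbolic manifold. So for hyperbolic
pages, the page and the action on its homotopy groups do not determine whether $M$
is elliptic.
\end{example}

\begin{example}
In \cite[Example 6.5]{HT} the page is homotopy equivalent to $S^n\vee S^n$ with $n$
even, and the monodromy has order dividing $8$ and acts by $-1$ on $H_n(V)$. Apply
Theorem~\ref{finitethm} with $R=\Z[1/2]$. The space $\overline V$ is contractible,
and $\overline F\simeq\partial V$ has the $R$-homology of $S^{2n-1}$. We recover
$\Omega M\simeq\Omega S^{2n+1}$ away from $2$, which explains why $M$ is elliptic
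although its page is hyperbolic.
\end{example}

\begin{example}\label{surfaceeg}
Let $V$ be a disc with three holes and let $h$ be a Dehn twist around one of them.
Then $M=(S^1\times S^2)\#(S^1\times S^2)$. The map $j_*$ is not injective on
$\pi_1$, so $\var(h)$ is essential. On the other hand, $\Omega V$ and $F$ are
homotopy equivalent to countably infinite discrete sets, $\pi_1(M)$ is countably
infinite, and $\widetilde M$ is homotopy equivalent to a countably infinite wedge
of $2$-spheres. Hence \eqref{dec} holds. So the admissibility hypothesis cannot
simply be dropped from Theorem~\ref{mainthm}. We do not claim that it is the
weakest possible.
\end{example}

\appendix
\section{The cube theorems and homotopy excision}\label{app}

The first two statements are due to Mather \cite{Ma}. For all three see also
\cite{MV}. A homotopy commutative square is understood to come with a chosen
homotopy.

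\begin{theorem}\label{cube1}
Consider a map from a diagram $B'\leftarrow A'\to C'$ to a diagram
$B\leftarrow A\to C$ whose two squares are homotopy pullbacks. Let $D'\to D$ be the
induced map of homotopy pushouts. Then $B'$ and $C'$ are the homotopy pullbacks of
$D'\to D$ along $B\to D$ and $C\to D$.
\end{theorem}

\begin{theorem}\label{cube2}
Let $D$ be the homotopy pushout of $B\leftarrow A\to C$. For any map $D'\to D$, the
homotopy pullbacks of $A$, $B$, $C$ and $D$ to $D'$ form a homotopy pushout square.
\end{theorem}

\begin{theorem}[Blakers--Massey]\label{BM}
Let $D$ be the homotopy pushout of an $a$-connected map $A\to B$ and a
$b$-connected map $A\to C$. Then the map from $A$ to the homotopy pullback
$B\times_DC$ is $(a+b-1)$-connected.
\end{theorem}

\end{document}
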